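# Unbounded Spin Caloritronic Figure of Merit in Polarized Noncondensed Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin and heat transport in a spin-polarized Bose gas just above the condensation of its majority component, using the linearized Boltzmann equation without truncation. We prove that the figure of merit $Z_sT$ is of order $[t\ln(1/t)+r\sqrt{\ln(1/r)}]^{-1}$, where $t$ is the reduced temperature and $r$ is the ratio of the majority intraspin scattering length to the interspin one. It can therefore be made arbitrarily large without critical fluctuations. We obtain the divergent spin conductivity and the limiting spin-Seebeck coefficient in closed form.

---

The efficiency of a thermoelectric converter is set by its figure of merit $ZT$, and approaches the Carnot value as $ZT\to\infty$. Mahan and Sofo showed that $ZT$ is largest when the current is carried in a narrow window of energies [1]. Spin caloritronics [2] raises the question of whether such a window can be found for spin currents. In a clean atomic gas the only resistance to a spin current is spin drag [3], so the collisions themselves would have to select the window.

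Wong, van Driel, Kittinaradorn, Stoof and Duine [4] introduced the figure of merit $Z_sT$ for a balanced Bose mixture. With a two-moment solution of the Boltzmann equation they found a spin-Seebeck coefficient of order $-0.01k_B$, and a $Z_sT$ that falls near the condensation temperature $T_c$. Neglecting vertex corrections, they also argued for an upturn $Z_sT\propto(T-T_c)^{-1/2}$ inside the critical region [4,5]. A later moment calculation found an enhancement at strong scattering [6]. Related work treats polarized Fermi gases [7], one-component Bose gases [8], and figures of merit that diverge as equilibrium quantities [9] or with system size [10]. Closest to our mechanism is the work of Rançon, Chin and Levin [11]. They postulate a damping proportional to the boson energy and obtain a divergent conductivity, with a Seebeck coefficient that vanishes at the transition [12].

In this Letter we prove that the Boltzmann equation of Ref. [4] gives an unbounded $Z_sT$ when the gas is polarized and the majority atoms scatter weakly off each other. Without such scattering, $Z_sT$ grows as $1/[t\ln(1/t)]$ with $t=(T-T_c)/T_c$, faster than the proposed critical law. We keep all gain terms of the collision integral, and hence the vertex corrections they represent. The only estimate we import is the coercivity of the classical hard-sphere collision operator.

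We consider a homogeneous three-dimensional gas of bosons of mass $m$, with densities $n_\uparrow\ge n_\downarrow$ and minority fraction $x=n_\downarrow/(n_\uparrow+n_\downarrow)$. The differential cross sections are $a^2\neq0$ for unlike spins and $2a_{\sigma\sigma}^2$ for like spins. A steady state requires zero net force, so we take $\mathbf F_\uparrow=x\mathbf F_s$ and $\mathbf F_\downarrow=-(1-x)\mathbf F_s$, with partial-pressure gradients included in the forces. We also take $\nabla T_\uparrow=-\nabla T_\downarrow=\nabla T_s/2$. In the center-of-mass frame, $\mathbf j_s=\mathbf j_\uparrow-\mathbf j_\downarrow$ and $\mathbf q_s=\mathbf q_\uparrow-\mathbf q_\downarrow$ obey

$$
\mathbf j_s=\sigma_s(\mathbf F_s-S_s\nabla T_s),\qquad
\mathbf q_s=TS_s\,\mathbf j_s-\kappa_s\nabla T_s, \tag{1}
$$

and $Z_sT=\sigma_sS_s^2T/\kappa_s$. At $x=1/2$ these are the definitions of Ref. [4].

Let $\Lambda=\sqrt{2\pi\hbar^2/mk_BT}$, and define

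$$
\begin{gathered}
\delta=\sqrt{-\mu_\uparrow/k_BT},\qquad \ell=\ln(1/\delta),\qquad z=e^{\mu_\downarrow/k_BT},\qquad N=\frac{z}{1-z},\\
r=\Big|\frac{a_{\uparrow\uparrow}}a\Big|,\qquad r'=\Big|\frac{a_{\downarrow\downarrow}}a\Big|,\qquad
\sigma_0=\frac{\Lambda}{4\sqrt\pi\,\hbar a^2},\qquad K=\frac{\kappa_s}{k_B^2T\sigma_0}.
\end{gathered}\tag{2}
$$

The majority correlation length is $\xi=\Lambda/(2\sqrt\pi\delta)$. The enthalpy per atom is $w_\sigma k_BT$, and $w_\uparrow\to w_c=5\zeta(5/2)/[2\zeta(3/2)]\simeq1.284$ as $\delta\to0$. We fix $0<z<1$ and $r'\ge0$. The notation $X\lesssim Y$ means $X\le CY$, with $C$ independent of $\delta$ and $r$ and locally uniform in $z$. We write $X\asymp Y$ when this holds in both directions.

Our results are the following.

**(A)** *For all sufficiently small $\delta>0$ and $r\ge0$, we have $K\asymp1$ and*

$$
Z_sT\asymp\frac{\sigma_s}{\sigma_0}\asymp\frac1{\delta\ln(1/\delta)+r\sqrt{\ln(1/r)}}, \tag{3}
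$$

$$
\frac{S_s}{k_B}=-\frac{w_\uparrow}{2x}+O\big((Z_sT)^{-1/2}\big). \tag{4}
$$

**(B)** *If moreover $\lambda\equiv r^2/(\delta^2\ell)\le1$, then*

$$
\sigma_s=\frac{x^2\,\xi}{16\,\hbar a^2N\mathcal L}\big[1+O(\ell^{-2}+\lambda)\big],\qquad
\mathcal L=\ln\frac1{2\delta}+\frac{\ln(1-z)}{2z}. \tag{5}
$$

*As $\delta,\lambda\to0$, $K$ tends to a finite positive limit $K_0(z,r')$, and*

$$
Z_sT=\frac{w_c^2}{32NK_0}\,\frac{1+o(1)}{\delta\mathcal L}. \tag{6}
$$

**(C)** *If $r>0$ is held fixed, or if the gas is balanced and has any fixed scattering lengths, then $\sigma_s/\sigma_0$ and $Z_sT$ stay bounded as $\delta\to0$.*

At fixed densities $\delta\simeq3\zeta(3/2)t/(4\sqrt\pi)$, so Eq. (3) gives the law stated in the abstract. Statement (C) shows that both polarization and weak majority scattering are needed.

The mechanism is as follows. For a slow majority atom colliding with the minority gas, stimulated scattering into its state nearly cancels scattering out of it. The net relaxation rate is proportional to $(\epsilon-\mu_\uparrow)\ell$. Atoms with energy $\epsilon\sim|\mu_\uparrow|$ therefore carry almost all of the current, and each carries nearly the same heat $-w_ck_BT$. This is the narrow window of Ref. [1].

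We now derive these results. Momenta are measured in units of $\sqrt{2mk_BT}$, and integrals without a measure are over momentum space. Let $f_\sigma$ be the equilibrium Bose functions and $h_\sigma=f_\sigma(1+f_\sigma)$. We abbreviate $f=f_\uparrow$, $h=h_\uparrow$, $M=e^{-p^2}$ and $\tilde p=(p^2+\delta^2)^{1/2}$, so that

$$
f\le e^{-p^2/2}\,\tilde p^{-2},\qquad \tilde p^{-2}\le1+f\le1+\tilde p^{-2},\qquad h\le\tilde p^{-4}. \tag{7}
$$

We write the deviations from local equilibrium as $h_\uparrow u$ and $h_\downarrow v$, and set $\phi=(\phi_\uparrow,\phi_\downarrow)=(u,v)$. By rotational invariance it suffices to consider dipoles, $u=\bar u(p)\,p_\parallel/p$ and $v=\bar v(p)\,p_\parallel/p$, where $p_\parallel$ is the component along the drive. We take them square integrable with weight $(1+p)M$.

The linearized collision integral defines the quadratic form

$$
\begin{gathered}
E=E_{\uparrow\downarrow}+r^2E_{\uparrow\uparrow}+r'^2E_{\downarrow\downarrow},\\
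E_{\sigma\tau}=\frac12\int d\Gamma\,W_{\sigma\tau}\,(\phi_{\sigma1}+\phi_{\tau2}-\phi_{\sigma3}-\phi_{\tau4})^2 .
\end{gathered}\tag{8}
$$

Here $W_{\sigma\tau}=f_{\sigma1}f_{\tau2}(1+f_{\sigma3})(1+f_{\tau4})$, and $d\Gamma$ is $\prod_i d^3p_i$ times the delta functions of $\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4$ and $p_1^2+p_2^2-p_3^2-p_4^2$. The driving terms define the functionals

$$
\begin{aligned}
J(\phi)&=\int p_\parallel\,[x\,h_\uparrow u-(1-x)h_\downarrow v],\\
Q(\phi)&=\frac12\int p_\parallel\,[(p^2-w_\uparrow)h_\uparrow u-(p^2-w_\downarrow)h_\downarrow v].
\end{aligned}\tag{9}
$$

Adding a multiple of $(p_\parallel,p_\parallel)$ to $\phi$ is a Galilean boost and leaves $E$, $J$ and $Q$ unchanged. When estimating a general $\phi$ we fix this freedom by $\int Mp_\parallel(u+v)=0$.

The Boltzmann equation states that, for every test pair $\chi$,

$$
E(\chi,\phi)=\frac{\pi^{3/2}\Lambda^3}{8a^2k_BT}\big[F_sJ(\chi)-k_B\nabla T_s\,Q(\chi)\big].
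$$

The currents $j_s$ and $q_s/k_BT$ equal $J(\phi)$ and $Q(\phi)$ multiplied by $2\sqrt{2k_BT/m}/(\pi^{3/2}\Lambda^3)$. In terms of the dual norm $\|J\|^2=\sup_\phi J(\phi)^2/E(\phi)$ and its inner product, we obtain the standard variational expressions [13]

$$
\frac{\sigma_s}{\sigma_0}=\|J\|^2,\qquad
\frac{S_s}{k_B}=\frac{\langle J,Q\rangle}{\|J\|^2},\qquad
K=\min_c\|Q-cJ\|^2=\sup_{J(\phi)=0}\frac{Q(\phi)^2}{E(\phi)}. \tag{10}
$$

We first bound the collision forms from above, using Carleman's variables [14]. Put $\mathbf p=\mathbf p_1$, $\mathbf p'=\mathbf p_3$, $\mathbf n=(\mathbf p-\mathbf p')/|\mathbf p-\mathbf p'|$, $\alpha=\mathbf p\cdot\mathbf n$ and $\beta=\mathbf p'\cdot\mathbf n$. The conservation laws give

$$
\mathbf p_2=\beta\mathbf n+\mathbf y,\qquad \mathbf p_4=\alpha\mathbf n+\mathbf y,\qquad \mathbf y\perp\mathbf n,\qquad
d\Gamma=\frac{d^3p\,d^3p'\,d^2y}{2|\mathbf p-\mathbf p'|}. \tag{11}
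$$

At fixed $\mathbf p$ we have $d^3p'/|\mathbf p-\mathbf p'|=(\alpha-\beta)\,d\beta\,d\mathbf n$ with $\beta<\alpha$. Integrating $W_{\uparrow\tau}d\Gamma$ over all momenta except $\mathbf p$ gives $f\gamma_\tau\,d^3p$, where

$$
\gamma_\tau(p)=\int d^3p'\,\frac{(1+f')\,I_\tau}{2|\mathbf p-\mathbf p'|},\qquad
I_\tau=\int d^2y\,f_{\tau2}(1+f_{\tau4}). \tag{12}
$$

A prime on a function denotes evaluation at $\mathbf p'$.

For minority partners, $I_\downarrow\lesssim e^{-\beta^2}$. The angular average of $1/|\mathbf p-\mathbf p'|$ is $1/\max(p,p')$. Treating $p'<1$ and $p'>1$ separately, we find

$$
\gamma_\downarrow\lesssim\int d^3p'\,\frac{(1+f')e^{-\beta^2/2}}{|\mathbf p-\mathbf p'|}\lesssim\omega(p)\equiv p+\ln(e+1/\tilde p). \tag{13}
$$

For majority partners, put $A=\alpha^2+\delta^2$ and $B=\beta^2+\delta^2$. Equation (7) gives

$$
I_\uparrow\lesssim e^{-\beta^2/2}\Big[B^{-1/4}+\frac{\ln(A/B)}{A-B}\Big],\qquad
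\frac{\ln(A/B)}{A-B}\le\frac{2(AB)^{-1/4}}{\sqrt A+\sqrt B}.
$$

Hence $(\alpha-\beta)I_\uparrow\lesssim e^{-\beta^2/4}|\beta|^{-1/2}(1+p+A^{-1/4})$. If $\vartheta$ is the angle between $\mathbf p$ and $\mathbf n$, then $A\ge\tilde p^2\cos^2\vartheta$ and $1+f'\le1+(\beta^2+\tilde p^2\sin^2\vartheta)^{-1}$. The $\beta$ integral is therefore bounded by a constant times

$$
\big(1+p+|\tilde p\cos\vartheta|^{-1/2}\big)\big(1+|\tilde p\sin\vartheta|^{-3/2}\big).
$$

This is integrable over $\mathbf n$, so $\gamma_\uparrow\lesssim1+p+\tilde p^{-2}$. By the symmetries of $W\,d\Gamma$,

$$
E_{\uparrow\downarrow}\big|_{v=0}\lesssim\int f\omega u^2,\qquad
E_{\uparrow\uparrow}\lesssim\int f\,(1+p+\tilde p^{-2})\,u^2. \tag{14}
$$

For the lower bounds we use the classical hard-sphere estimate [15]. It states that every $s$ orthogonal to $1$, $\mathbf p$ and $p^2$ in $L^2(M\,d^3p)$ satisfies

$$
\int d\Gamma\,M_1M_2(s_1+s_2-s_3-s_4)^2\gtrsim\int(1+p)Ms^2. \tag{15}
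$$

With our choice of frame, this implies

$$
\int d\Gamma\,M_1M_2(u_1+v_2-u_3-v_4)^2\gtrsim\int(1+p)M(u^2+v^2). \tag{16}
$$

To see this, write $u=s+d$ and $v=s-d$. The three terms $s_1+s_2-s_3-s_4$, $d_1-d_2$ and $d_3-d_4$ are mutually orthogonal, because the measure is invariant under $1\leftrightarrow2$ and $3\leftrightarrow4$ separately. Equation (15) handles the first term. The second contributes $\frac\pi2\iint|\mathbf p_1-\mathbf p_2|M_1M_2(d_1-d_2)^2$. Since $d$ is odd, one of $\pm\mathbf p_2$ has $d_1d_2\le0$. This contribution is thus at least $\frac\pi4\iint|p_1-p_2|M_1M_2d_1^2\gtrsim\int(1+p)Md^2$.

The central estimate strengthens Eq. (16) at small momenta:

$$
\int f\omega u^2+\int(1+p)Mv^2\lesssim E_{\uparrow\downarrow}(\phi). \tag{17}
$$

Since $W_{\uparrow\downarrow}\gtrsim M_1M_2$, only the region $p<1$ of the first integral needs proof. We keep the collisions with $p,p'<1$ and $1<y<2$, for which $W_{\uparrow\downarrow}\gtrsim ff'$. On this annulus,

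$$
\int d^2y\,(v_2^2+v_4^2)\le4\pi\int_1^3\bar v(p)^2p\,dp\lesssim E_{\uparrow\downarrow}.
$$

For $p<1$ we have $U(p)\equiv\int_{p'<1}f'/\max(p,p')\asymp\omega(p)$, and $\int_{p<1}fU\lesssim1$. The triangle inequality then gives

$$
\iint_{p,p'<1}\frac{ff'(u-u')^2}{|\mathbf p-\mathbf p'|}\lesssim E_{\uparrow\downarrow}.
$$

Let $p_<$ and $p_>$ be the smaller and the larger of $p$ and $p'$. By the multipole expansion, the angular integrals turn $(u-u')^2/|\mathbf p-\mathbf p'|$ into

$$
\frac{16\pi^2}{3p_>}\Big[\bar u^2+\bar u'^2-\frac{2p_<}{3p_>}\bar u\bar u'\Big].
$$

The bracket is at least $\frac23(\bar u^2+\bar u'^2)$. The double integral is therefore at least $\frac43\int_{p<1}fUu^2$, which proves Eq. (17).

Equation (17) ensures that the Boltzmann equation has a solution, unique up to a boost. By the Cauchy–Schwarz inequality it also bounds any functional $G(\phi)=\int(\rho_\uparrow u+\rho_\downarrow v)$:

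$$
\|G\|^2\lesssim\int\frac{\rho_\uparrow^2}{f\omega}+\int\frac{\rho_\downarrow^2}{M}. \tag{18}
$$

To evaluate the right side we use, for fixed $b>1$ and $k\le1/2$,

$$
\int_0^1\frac{(p^2+k^2)^{-b/2}\,dp}{\ln[e+(p^2+k^2)^{-1/2}]}\lesssim\frac{k^{1-b}}{\ln(1/k)}, \tag{19}
$$

which follows by splitting the integral at $p=\sqrt k$.

We can now prove (A). The combination $R=Q+(w_\uparrow/2x)J$ has majority density $\frac12hp^2p_\parallel$. Because of the extra factor $p^2$, Eq. (18) gives $\|R\|\lesssim1$. Hence

$$
K\le\|R\|^2\lesssim1,\qquad \frac{S_s}{k_B}=-\frac{w_\uparrow}{2x}+O(\|J\|^{-1}). \tag{20}
$$

For a lower bound on $K$, take $v=0$ and $u=(p^2-c)p_\parallel$ supported on $1<p<2$, with $c$ chosen so that $J=0$. Then $Q=\frac12\int hu^2\gtrsim1$, while $E\lesssim1$ by Eq. (14). Thus $K\asymp1$. Equations (3) and (4) follow once we show

$$
\|J\|^2\asymp\frac1{k\ln(1/k)},\qquad k=\max\Big(\delta,\frac r{\sqrt{\ln(1/r)}}\Big). \tag{21}
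$$

For the lower bound in Eq. (21), take $v=0$ and $u=p_\parallel$ supported on $k<p<2k$. Then $J\asymp k$, and Eq. (14) gives $E\lesssim k^3\ln(1/k)+r^2k\lesssim k^3\ln(1/k)$.

For the upper bound, Eqs. (18) and (19) with $b=2$ cover all of $J$ if $k=\delta$. If $k>\delta$, they cover everything except the majority atoms with $p<k$. In that case $r^2\asymp k^2\ln(1/k)$, and we use the intraspin collisions one scale at a time.

Normalize $E(\phi)=1$. Let $k_i=2^{-i}k$ for those $i\ge0$ with $k_i\ge\delta$, and let $|\cdot|_i$ be the unweighted $L^2$ norm on the ball $p<k_i$. All four energies in a collision are at most $\mathcal E=p_1^2+p_2^2$, so

$$
W_{\uparrow\uparrow}\ge\frac{e^{-\mathcal E-2\delta^2}}{(\mathcal E+\delta^2)^4}\gtrsim k_i^{-8}e^{-\mathcal E/k_i^2}. \tag{22}
$$

We rescale Eq. (15) by $k_i$, under which $d\Gamma$ scales as $k_i^7$. This yields constants $c_i$ such that

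$$
|u-c_ip_\parallel|_i\lesssim k_i^2/r .
$$

Equation (17) gives $|u|_0\lesssim k/\sqrt{\ln(1/k)}\asymp k^2/r$. Since $|p_\parallel|_i\asymp k_i^{5/2}$, we obtain $|c_0|\lesssim k^{-1/2}/r$ and $|c_{i+1}-c_i|\lesssim k_i^{-1/2}/r$. Summing the geometric series gives $|c_i|\lesssim k_i^{-1/2}/r$, and so $|u|_i\lesssim k_i^2/r$. On the $i$th shell, and on the innermost ball, $hp\lesssim k_i^{-3}$. Therefore

$$
\int_{p<k}hp\,|u|\lesssim\sum_ik_i^{-3/2}|u|_i\lesssim\frac{\sqrt k}r\asymp\frac1{\sqrt{k\ln(1/k)}}.
$$

This completes the proof of (A).

The same argument proves (C), with constants that now depend on the fixed scattering lengths. For fixed $r>0$ we start the sequence of balls at $k=1/2$ and find $\|J\|,\|Q\|\lesssim1$. In the balanced gas, $W_{\uparrow\downarrow}$ itself obeys Eq. (22). Equation (16) then controls $p>1/2$ and the first ball, and its rescaled form controls $u-c_ip_\parallel$ and $v-c_ip_\parallel$ on every ball. Again $\|J\|,\|Q\|\lesssim1$. In both cases the trial function below Eq. (20) gives $K\gtrsim1$, where we use $\gamma_\downarrow=\gamma_\uparrow$ for the balanced gas. So $Z_sT\le\|Q\|^2/K$ is bounded.

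We turn to the exact asymptotics (B). Since $\tilde p^2\omega\gtrsim\delta^2\ell$, Eqs. (14) and (17) give $r^2E_{\uparrow\uparrow}\lesssim\lambda E_{\uparrow\downarrow}$. Majority intraspin collisions thus change $\|J\|^2$ and $K$ only by factors $1+O(\lambda)$, and we may set $r=0$.

We need $\gamma_\downarrow$ including its constant term. For $\tilde p\le1/4$, split the $p'$ integral in Eq. (12) at $p_0=\tilde p^{1/2}$. In the inner part, $I_\downarrow=\pi N$ and $1+f'=(p'^2+\delta^2)^{-1}$, up to relative errors $O(p_0^2)$. This part gives

$$
2\pi^2N\Big[1-\frac\delta p\arctan\frac p\delta+\ln\frac{p_0}{\tilde p}\Big].
$$

In the outer part we may set $p=\delta=0$, with relative error $O(p_0)$. With $\varepsilon=p'^2$, the $\mathbf y$ integral is then

$$
I_\downarrow=\frac{\pi}{e^\varepsilon-1}\ln\frac{1-ze^{-\varepsilon}}{1-z}.
$$

Integration by parts gives for the outer part

$$
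\pi^2\int_{p_0^2}^\infty\frac{e^\varepsilon\,d\varepsilon}{(e^\varepsilon-1)^2}\ln\frac{1-ze^{-\varepsilon}}{1-z}
=\pi^2N\Big[1-\ln p_0^2+\frac{\ln(1-z)}z\Big]+O(p_0^2).
$$

Both parts are $O(\ln(1/p_0))$, so their sum is

$$
\gamma_\downarrow=2\pi^2N\Big[\ln\frac1{\tilde p}-\frac\delta p\arctan\frac p\delta+\frac32+\frac{\ln(1-z)}{2z}\Big]+O(\tilde p^{1/3}). \tag{23}
$$

Next we show that $\psi=(g,0)$ with $g=p_\parallel f$ is asymptotically proportional to the exact response to a spin force. Its residual is

$$
D(\phi)=E(\psi,\phi)-\frac{2\pi^2N\ell}xJ(\phi),\qquad
E(\psi,\phi)=\int d\Gamma\,W_{\uparrow\downarrow}\,g_1(u_1-u_3+v_2-v_4).
$$

We estimate three contributions.

First, the $u_1$ term and the majority part of $J$ together have density $fp_\parallel[\gamma_\downarrow f-2\pi^2N\ell(1+f)]$. Equations (13) and (23) give $|\gamma_\downarrow-2\pi^2N\ell|\lesssim p+\ln(e\tilde p/\delta)$ for all $p$.

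Second, by detailed balance the density of the $u_3$ term is bounded by a constant times

$$
f\int\frac{(p'^2+\delta^2)^{-3/2}}{\max(p,p')}\,d^3p'\lesssim\frac{f\,\ln(e\tilde p/\delta)}{\tilde p}.
$$

Both densities are thus $O\big(f(1+p^2)\,\delta^{-1/4}\tilde p^{-3/4}\big)$. By Eqs. (18) and (19) with $b=3/2$, their squared dual norm is $O(1/(\delta\ell))$.

Third, for the minority terms put $V^2=\int Mv^2\lesssim E(\phi)$. The Cauchy–Schwarz inequality gives

$$
\int d^2y\,e^{-y^2-\beta^2}|v_2|\le2\pi\int_{|\beta|}^\infty|\bar v(p_2)|\,e^{-p_2^2}p_2\,dp_2\lesssim e^{-\beta^2/2}V .
$$

With $v_4$ in place of $v_2$, the bound is $e^{\alpha^2/2-\beta^2}V\le e^{(p^2-\beta^2)/2}V$. By Eq. (13), these terms are at most a constant times $V\int f^2p\,e^{p^2/2}\omega\lesssim\ell^2V$. The minority part of $J$ adds $O(\ell V)$.

Altogether $\|D\|^2\lesssim1/(\delta\ell)$. Decomposing $J$ into components parallel and orthogonal to $E(\psi,\cdot)$, we conclude that

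$$
\|J\|^2=\frac{J(\psi)^2}{E(\psi)}+O\Big(\frac1{\delta\ell^3}\Big). \tag{24}
$$

The remaining integrals are elementary. Using $\int_0^\infty p^4(1+p^2)^{-3}dp=3\pi/16$, we find $J(\psi)=x\pi^2/(4\delta)+O(1)$. Furthermore,

$$
E(\psi)=\int f^3p_\parallel^2\,\gamma_\downarrow-\iint\frac{fg\,(1+f')g'\,I_\downarrow}{2|\mathbf p-\mathbf p'|}.
$$

In the first term we insert Eq. (23) and substitute $p=\delta\tan\theta$. The weight becomes $\sin^4\theta\,d\theta$ on $[0,\pi/2]$. With this weight, $\theta\cot\theta$ has mean $5/12$ and $\ln\cos\theta$ has mean $-\ln2-3/4$. The first term is therefore

$$
\frac{\pi^4N}{2\delta}\Big(\mathcal L+\frac13\Big)+O(\delta^{-2/3}).
$$

In the second term, the region $\max(p,p')>\sqrt\delta$ contributes $O(\ell/\sqrt\delta)$. Elsewhere we may replace $I_\downarrow$ by $\pi N$, and both $f$ and $1+f$ by $\tilde p^{-2}$, with relative error $O(\delta)$. After rescaling, the multipole expansion gives

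$$
\frac{\pi N}{2\delta}\cdot2\Big(\frac{4\pi}3\Big)^2\int_0^\infty\frac{p^4\,dp}{(1+p^2)^2}\int_p^\infty\frac{p'\,dp'}{(1+p'^2)^2}=\frac{\pi^4N}{6\delta}.
$$

Thus $E(\psi)=\pi^4N\mathcal L/(2\delta)+O(\delta^{-2/3})$. Equation (24) becomes

$$
\|J\|^2=\frac{x^2}{8N\delta\mathcal L}\,[1+O(\ell^{-2})],
$$

which is Eq. (5).

It remains to show that $K$ converges. We have $R(\psi)=O(1)$, so

$$
\langle J,R\rangle=\frac x{2\pi^2N\ell}\big[R(\psi)-\langle D,R\rangle\big]=O(\|J\|/\ell).
$$

Hence $K=\|R\|^2-O(\ell^{-2})$. Because $hp^3\lesssim M(p^3+1/p)$, dominated convergence shows that the densities of $R$ converge in $L^2(M^{-1}d^3p)$ as $\delta\to0$. If $R_0$ is the limiting functional, Eq. (16) gives $\|R-R_0\|\to0$. Now $E(\phi)$ increases for every $\phi$ as $\delta$ decreases, so $\|R_0\|^2$ decreases to a limit $K_0$. This limit is positive by (A). Combining it with Eqs. (4) and (5) gives Eq. (6) and completes the proof.

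No polynomial expansion of fixed order can detect this divergence. On a fixed finite-dimensional space of polynomials, $J$ stays bounded as $\delta\to0$ because $hp^2$ remains integrable, while Eq. (16) bounds $E$ from below. The true solution, $u\propto p_\parallel/(p^2+\delta^2)$ to leading order, varies on the vanishing scale $\delta$.

The effect has a direct experimental signature. At zero spin current and zero external force, Eq. (4) says that the majority partial pressure obeys $\nabla P_\uparrow\to n_\uparrow w_ck_B\nabla T_\uparrow$. Since $w_ck_B$ is the entropy per atom at condensation, this is the fountain relation of a superfluid, here reached in the normal state. Spin-dependent temperatures are not required. A common gradient $\nabla T_\uparrow=\nabla T_\downarrow$ only reverses the sign of the minority term in $Q$. The proofs do not use this sign, so (A)–(C) still hold, with a different $K_0$.

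Finally, our theorems concern the Boltzmann equation, which corresponds to taking $a/\Lambda\to0$ first. They say nothing about the interior of the critical region. However, Eq. (3) does not involve $a/\Lambda$, whereas that region shrinks to zero with $a/\Lambda$. At weak enough coupling, any prescribed $Z_sT$ is therefore reached outside it. As a consistency estimate, Eq. (23) gives the slow atoms a ratio of damping to energy $\epsilon-\mu_\uparrow$ of about $16N(a/\Lambda)^2\ell$, so they remain good quasiparticles. Their mean free path exceeds the thermal one by a factor of order $Z_sT$, and the cloud must be longer than this. We have not evaluated $K_0$, which is needed to locate the temperature at which $Z_sT$ passes unity.

---

[1] G. D. Mahan and J. O. Sofo, Proc. Natl. Acad. Sci. USA **93**, 7436 (1996).

[2] G. E. W. Bauer, E. Saitoh, and B. J. van Wees, Nat. Mater. **11**, 391 (2012).

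[3] R. A. Duine and H. T. C. Stoof, Phys. Rev. Lett. **103**, 170401 (2009).

[4] C. H. Wong, H. J. van Driel, R. Kittinaradorn, H. T. C. Stoof, and R. A. Duine, arXiv:1110.3940; Phys. Rev. Lett. **108**, 075301 (2012). The critical upturn is proposed in the October 2011 preprint. The abstract of the published version reports only the reduction near $T_c$.

[5] R. Kittinaradorn, R. A. Duine, and H. T. C. Stoof, arXiv:1107.2024.

[6] C. H. Wong, H. T. C. Stoof, and R. A. Duine, arXiv:1410.5378.

[7] H. Kim and D. A. Huse, arXiv:1208.6580.

[8] E. D. Gust and L. E. Reichl, arXiv:1207.6855.

[9] H. Ouerdane, A. A. Varlamov, *et al.*, arXiv:1412.8641.

[10] G. Benenti, G. Casati, and J. Wang, arXiv:1302.2723.

[11] A. Rançon, C. Chin, and K. Levin, arXiv:1311.0769.

[12] The Seebeck coefficient and the figure of merit depend on the reference used for heat. Reference [11] assumes external momentum relaxation and counts the energy $\epsilon-\mu$ as heat. We follow Refs. [4,6] and subtract the enthalpy, so that a uniform drift carries no heat.

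[13] H. Smith and H. H. Jensen, *Transport Phenomena* (Clarendon, Oxford, 1989). As a check of our normalization, the trial pair $(p_\parallel,-p_\parallel)$ in the classical balanced gas gives $\sigma_s=3\Lambda/(64\sqrt2\,\pi\hbar a^2)$, the value quoted in Ref. [4].

[14] T. Carleman, *Problèmes mathématiques dans la théorie cinétique des gaz* (Almqvist & Wiksell, Uppsala, 1957).

[15] C. Mouhot, *Explicit coercivity estimates for the linearized Boltzmann and Landau operators*, Commun. Partial Differ. Equ. **31**, 1321 (2006), hard-sphere case.
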